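\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ad{\operatorname{ad}}
\newcommand\spa{\operatorname{span}}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}
\newcommand\cB{\mathcal B}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\ff{\mathfrak f}
\newcommand\fs{\mathfrak s}
\newcommand\fk{\mathfrak k}
\newcommand\fr{\mathfrak r}
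\newcommand\fu{\mathfrak u}
\newcommand\fo{\mathfrak o}
\newcommand\fp{\mathfrak p}
\newcommand\aev{\mathfrak a^{\mathrm{ev}}}
\newcommand\aod{\mathfrak a^{\mathrm{odd}}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\NN{\mathbb N}

\begin{document}

\title{Conjugacy of Cartan subalgebras in locally extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the conjugacy problem for Cartan subalgebras of tame locally extended affine Lie algebras of finite rank or finite nullity. In finite rank all Cartan subalgebras are conjugate, over any field of characteristic $0$ and in any nullity. In infinite rank and finite nullity, over an algebraically closed field, every Cartan subalgebra is conjugate to an explicit modification of a given one, called a shift. It follows that conjugacy holds exactly when the root system is independent of the Cartan subalgebra. As an application, we determine the isomorphism classes of minimal locally affine Lie algebras.
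\end{abstract}

\maketitle

In what follows, $F$ denotes a field of characteristic $0$. Two subalgebras of a Lie algebra are \textbf{conjugate} if an $F$-linear automorphism maps one onto the other. ``Almost all'' means ``all but finitely many''.

\section{Introduction}

A root system belongs to a Lie algebra together with a Cartan subalgebra. A classification based on roots therefore describes the Lie algebras up to isomorphism only when one knows how their different Cartan subalgebras are related. We study this question for the algebras introduced by Morita and Yoshii \cite{MY1,MY2}.

Let $\cL$ be a Lie algebra with a subalgebra $\cH$ and a symmetric invariant bilinear form $\cB$. The triple is a \textbf{locally extended affine Lie algebra} (\textbf{LEALA}) if it has the following properties.
\begin{itemize}
\item[(A1)] $\cL$ is the direct sum of its root spaces $\cL_\xi$ $(\xi\in\cH^*)$, and $\cL_0=\cH$.
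\item[(A2)] $\cB$ is nondegenerate.
\item[(A3)] The elements of $\cL_\xi$ are locally ad-nilpotent for $\xi\in R^\times$.
\item[(A4)] $R^\times$ is nonempty and is not the union of two nonempty orthogonal subsets.
\end{itemize}
Here $R=\{\xi\mid\cL_\xi\ne0\}$ carries the form induced by $\cB$, and $R^\times$ and $R^0$ are the sets of anisotropic and isotropic roots. We call $R^\times$ the \textbf{root system}. The \textbf{core} $\cL_c$ is generated by the anisotropic root spaces, and $\cL$ is \textbf{tame} if $\cL_c$ contains its own centralizer. For tame $\cL$, the \textbf{rank} is $\dim(\cH\cap\cL_c)/Z(\cL)$ and the \textbf{null dimension} is $\dim_\QQ\spa_\QQ R^0$. The latter is also called the nullity when the group $\langle R^0\rangle$ is free. A \textbf{locally affine Lie algebra} (\textbf{LALA}) is a tame LEALA with $\langle R^0\rangle\cong\ZZ$. By a \textbf{Cartan subalgebra} of $\cL$ we mean any subalgebra $\cH'$ such that $(\cL,\cH',\cB')$ is a tame LEALA for some form $\cB'$.

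\smallskip

Conjugacy of Cartan subalgebras is due to Chevalley for finite-dimensional split simple Lie algebras, and to Peterson and Kac \cite{PK} for affine Lie algebras. Chernousov, Gille, Neher, Pianzola and Yahorau \cite{CGP,CNPY,CNP1,CNP2} proved it when $\cH$ is finite-dimensional, $\langle R^0\rangle$ is finitely generated and $F$ is algebraically closed. Their proof uses the structure theory of Lie tori to divide the problem into two cases. In one, the centerless core is a multiloop algebra and is treated by descent. In the other, where $F$ may be arbitrary, it is a matrix algebra over a quantum torus. Conjugacy does not extend to all maximal abelian diagonalizable subalgebras \cite{Ya}.

Our first result has no hypothesis on the field or on the isotropic roots, and its proof uses no classification.

\begin{theorem}\label{mainA}
All Cartan subalgebras of a tame LEALA of finite rank are conjugate.
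\end{theorem}

Much less is known in infinite rank. Neeb and Stumme \cite{NS} found that the locally finite simple Lie algebras of types $\mathrm B_I$ and $\mathrm D_I$ are isomorphic, so conjugacy fails already in nullity $0$ (see also \cite{DPS}). Neeb \cite{N} studied isomorphisms between the LALAs spanned by the core and a degree derivation. Morita and Yoshii \cite{MY2} constructed all LALAs. Their last section shows by examples that two algebras on their list with the same core may or may not be isomorphic, but gives no general criterion. We prove that a single mechanism is responsible for every failure of conjugacy.

\smallskip

Assume that $F$ is algebraically closed. For an interval $J\subset\ZZ$ with no upper bound, let $\fo(J)$ be the Lie algebra of skew-symmetric $J\times J$ matrices with finitely many nonzero entries. It is generated by the \textbf{links}
$$a_k=e_{k,k+1}-e_{k+1,k}\qquad(k\in J).$$
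The even links, that is, those with $k$ even, span a Cartan subalgebra of $\fo(J)$. So do the odd links. For $J=\{0,1,2,\dots\}$ the first has type $\mathrm D$ and the second has type $\mathrm B$.

A \textbf{system of chains} for $\cH$ is a family, possibly empty, of pairwise commuting subalgebras of $\cL$, each identified with some $\fo(J)$, such that:
\begin{itemize}
\item[(C1)] each member is generated by the spaces $\cL_{\pm\xi}$ for $\xi$ in some subset of $R^\times$, and its even links lie in $\cH$;
\item[(C2)] every element of $\cL$ commutes with almost all links of the whole family.
\end{itemize}
The members are called \textbf{chains}. Let $\aev$ and $\aod$ be the spans of all even and all odd links, and let $\cH_0$ be the centralizer of the chains in $\cH$. We will see that $\cH=\cH_0\oplus\aev$. The subalgebra
$$\cH^\sharp=\cH_0\oplus\aod$$
is called a \textbf{shift} of $\cH$.

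\begin{theorem}\label{mainB}
Let $(\cL,\cH,\cB)$ be a tame LEALA of any rank over an algebraically closed field, and suppose that the center of $\cL$ is finite-dimensional. Up to conjugacy, the Cartan subalgebras of $\cL$ are exactly the self-centralizing shifts of $\cH$.
\end{theorem}

The center is finite-dimensional whenever the null dimension is finite. In that case we obtain an exact criterion.

\begin{theorem}\label{mainC}
For a tame LEALA $(\cL,\cH,\cB)$ of finite null dimension over an algebraically closed field, the following are equivalent.
\begin{itemize}
\item[(1)] All Cartan subalgebras of $\cL$ are conjugate.
\item[(2)] All Cartan subalgebras of $\cL$ have isomorphic root systems.
\item[(3)] There is no chain for $\cH$.
\end{itemize}
\end{theorem}

For example, conjugacy holds in type $\mathrm A_I$ for every finite nullity, in all LALAs of type $\mathrm C_I^{(1)}$, and in the maximal LALAs of all types. Theorem \ref{minimal} lists the isomorphisms among all minimal LALAs. We also find a LALA with infinitely many conjugacy classes of Cartan subalgebras having the same root system. The cases of infinite rank in which the center is infinite-dimensional, or $F$ is not algebraically closed, are not settled here.

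\smallskip

Let us outline the proofs. We embed $\cL$ in a Lie algebra of formal series of Malcev--Neumann type, in which every nonzero root vector belongs to an $\mathrm{sl}_2$-triple. Split tori can be conjugated there by a short induction, which is a Lie algebra version of the argument with two parabolic subgroups in \cite{BT}. The conjugating automorphism need not preserve $\cL$, but its lowest terms define an automorphism of $\cL$. This gives Theorem \ref{mainA}, and it reduces Theorem \ref{mainB} to comparing two bases of a classical module. We factor the change of basis into block diagonal maps, in the spirit of the factorization of banded matrices in \cite{St}. What remains is a pair of matchings of an orthonormal set, as in Kitaev's two pairings of a Majorana chain \cite{Ki}.

Section 2 collects facts on LEALAs. Section 3 treats the completion, and Section 4 proves Theorem \ref{mainA}. Section 5 gives the reduction to locally finite subalgebras. Theorems \ref{mainB} and \ref{mainC} are proved in Sections 6 and 7. Section 8 contains the applications to LALAs.

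\section{Tame LEALAs}

Let $(\cL,\cH,\cB)$ be a tame LEALA, and put
$$\cK=\cL_c,\qquad Z=Z(\cK),\qquad \fz=Z(\cL),\qquad \ft=\cH\cap\cK,\qquad G=\langle R^0\rangle .$$
By tameness, $Z$ is the centralizer of $\cK$ in $\cL$. We use the following results of \cite{MY1} and \cite[\S2, \S4]{MY2}.
\begin{itemize}
\item[(L1)] For $\xi\in R$ there is a unique $t_\xi\in\cH$ with $\xi=\cB(t_\xi,\cdot)$ on $\cH$, and $[x,y]=\cB(x,y)t_\xi$ for $x\in\cL_\xi$, $y\in\cL_{-\xi}$. This needs only (A1) and (A2).
\item[(L2)] After scaling $\cB$, the form $(\xi,\eta)=\cB(t_\xi,t_\eta)$ on $V=\spa_\QQ R$ is rational and positive semidefinite, with radical $\spa_\QQ R^0$.
\item[(L3)] There are a locally finite irreducible root system $\Delta$, spanning a complement of the radical in $V$, and subsets $S_\alpha\subset G$ with $R^\times=\bigcup_{\alpha\in\Delta}(\alpha+S_\alpha)$. The set $S_\alpha$ depends only on the length of $\alpha$, it contains $0$ if $\alpha/2\notin\Delta$, and
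$$S_\beta-\langle\beta,\alpha\rangle S_\alpha\subset S_{\beta-\langle\beta,\alpha\rangle\alpha},\qquad\text{where }\langle\beta,\alpha\rangle=2(\beta,\alpha)/(\alpha,\alpha).$$
Anisotropic root spaces are one-dimensional.
\item[(L4)] $\cK$ is a perfect ideal, and $\fz=Z\cap\cH=\sum_{\delta\in R^0}Ft_\delta$. Moreover $\ft=\fz\oplus F\fh_\QQ$, where $\fh_\QQ$ is the $\QQ$-span of the $t_\alpha$ with $\alpha\in\Delta\cap R$.
\end{itemize}

We write $\xi^\vee=2t_\xi/(\xi,\xi)$ for $\xi\in R^\times$. A root in $\alpha+G$ is said to lie \textbf{over} $\alpha$. The weight spaces of $\ft$ are
$$\cL_{(\alpha)}=\bigoplus_{\delta\in G}\cL_{\alpha+\delta}\qquad(\alpha\in\Delta\cup\{0\}).$$

An element $h$ of a Lie algebra is \textbf{split} if $\ad h$ is diagonalizable over $F$ with finitely many eigenvalues. If $h$ is split and $[h,x]=ax$ with $a\ne0$, then $\ad x$ is nilpotent. All elements of $\ft$ are split, because the Cartan integers of $\Delta$ are bounded. There are at most three root lengths, and a nonzero Cartan integer has absolute value at least $1$. Hence Bessel's inequality gives:
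\begin{equation}\label{bessel}
\text{each root is orthogonal to almost all members of any orthogonal subset of $R^\times$.}
\end{equation}

The next lemma shows that $\cK$ and $Z$ do not depend on the Cartan subalgebra (compare \cite[Cor.~3.3]{CNPY}).

\begin{lemma}\label{core}
The core $\cK$ is the smallest nonabelian ideal of $\cL$.
\end{lemma}
\begin{proof}
An ideal is the sum of its intersections with the root spaces. If it contains $\cL_\xi$ for some $\xi\in R^\times$, then it contains $t_\xi$, and hence every $\cL_\eta$ with $(\xi,\eta)\ne0$. By (A4) it contains $\cK$. Otherwise it lies in $\cL_{(0)}$. Its bracket with each anisotropic root space is then zero, so it lies in the abelian ideal $Z$.
\end{proof}

\begin{lemma}\label{nonil}
Let $\delta\in G$ and $x\in\cL_\delta\setminus Z$. There are $\xi\in R^\times$ and $e\in\cL_\xi$ such that $(\ad x)^ne\ne0$ for all $n$.
\end{lemma}
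\begin{proof}
Suppose not, and put $\partial=\ad x$. Take $\xi\in R^\times$, $e\in\cL_\xi$ and $f\in\cL_{-\xi}$ with $[e,f]=\xi^\vee$. Let $m$ and $n$ be maximal with $\partial^me\ne0$ and $\partial^nf\ne0$. Then
$$\partial^{m+n}\xi^\vee=\binom{m+n}{m}[\partial^me,\partial^nf].$$
The right side is nonzero by $\mathrm{sl}_2$-theory, since $\partial^nf$ has eigenvalue $-2$ for $(\xi+m\delta)^\vee$. But $\partial\xi^\vee=0$, so $m=n=0$. Thus $x$ centralizes $\cK$, a contradiction.
\end{proof}

\section{Completions}

Fix a finitely generated subgroup $G_0\subset G$ and a homomorphism $v:G\to\mathbb R$ which is injective on $G_0$. Every torsion-free abelian group can be totally ordered. Choose an order on $G$ for which $v$ is nondecreasing, and any order on $\langle\Delta\rangle$. We order $\langle\Delta\rangle\oplus G$ lexicographically, comparing the $G$-components first, and we put $v(\Delta)=0$.

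Let $\hat\cL_{(\alpha)}$ be the space of formal sums $x=\sum_{\xi\in\alpha+G}x_\xi$, with $x_\xi\in\cL_\xi$, which for each real $r$ have only finitely many nonzero terms with $v(\xi)\le r$. Then
$$\hat\cL=\bigoplus_{\alpha\in\Delta\cup\{0\}}\hat\cL_{(\alpha)}$$
is a Lie algebra containing $\cL$. The support of an element is well ordered. For $x\ne0$ let $v(x)$ be the least value of $v$ on its support, and put $v(0)=\infty$. Then $v([x,y])\ge v(x)+v(y)$. Density refers to the topology defined by $v$. Since $\cL$ is dense, a split element of $\cL$ remains split in $\hat\cL$.

The series with coefficients in $\cK$ and in $Z$ form ideals $\hat\cK$ and $\hat Z$, and $[\hat\cK,\hat Z]=0$. Let $\cM$ be the subalgebra of series in $\hat\cK$ supported in $\langle\Delta\rangle\oplus G_0$, and put $\cM_\alpha=\cM\cap\hat\cL_{(\alpha)}$.

\begin{lemma}\label{aniso}
Let $y\in\hat\cL_{(0)}\setminus\hat Z$, and let $\delta$ be the least degree with $y_\delta\notin Z$.
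\begin{itemize}
\item[(1)] $\ad y$ is not nilpotent on $\hat\cK$.
\item[(2)] If $\ad y$ is locally finite on a dense invariant subspace of $\hat\cK$, then $\delta=0$.
\item[(3)] If $y\in\hat\cK$ and $y$ is split, then $y\in\ft+\hat Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $e\in\cL_\xi$ for $y_\delta$ as in Lemma \ref{nonil}. If $u\in\hat\cK$ has lowest term $e$, then $(\ad y)^nu$ has lowest term $(\ad y_\delta)^ne\ne0$, of degree $\xi+n\delta$. This proves (1). Every dense subspace contains such a $u$, and the vectors $(\ad y)^nu$ are linearly independent if $\delta\ne0$. This proves (2). In (3), the coefficient $y_0$ lies in $\ft$ and commutes with $y$. So $y-y_0$ is split and has no term of degree $0$. By (2) it lies in $\hat Z$.
\end{proof}

\begin{lemma}\label{division}
Let $\alpha\in\Delta$ and $0\ne x\in\cM_\alpha$, and let $\xi$ be the lowest degree of $x$. Then $[x,y]=\xi^\vee$ for some $y\in\cM_{-\alpha}$.
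\end{lemma}
\begin{proof}
Put $e=x_\xi$, and take $f\in\cL_{-\xi}$ with $[e,f]=\xi^\vee$. Since $v$ is injective on $G_0$, we have $v(x-e)\ge v(e)+c$ for some $c>0$. By $\mathrm{sl}_2$-theory, $(\ad e)^2$ maps $\cL_\eta$ bijectively onto $\cL_{\eta+2\xi}$ for each $\eta\in-\alpha+G_0$. It therefore gives a bijection $\cM_{-\alpha}\to\cM_\alpha$ which adds exactly $2v(e)$ to $v$. The difference $(\ad x)^2-(\ad e)^2$ adds at least $2v(e)+c$. By summing a geometric series, we see that $(\ad x)^2:\cM_{-\alpha}\to\cM_\alpha$ is bijective.

Let $y$ be the solution of $(\ad x)^2y=-2x$, and put $h=[x,y]$. The lowest term of $y$ is $f$, so $v(h-\xi^\vee)>0$. We have $[h,x]=2x$ and $[x,[h,y]+2y]=0$. Injectivity gives $[h,y]=-2y$. Thus $(x,h,y)$ is an $\mathrm{sl}_2$-triple with $(\ad x)^m=0$ for some $m$. By a lemma of Jacobson \cite{J}, this implies $\prod_{|j|<m}(\ad h-j)=0$, so $h$ is split.

Since $h$ commutes with $\xi^\vee$, the element $h-\xi^\vee$ is split too. Its adjoint action strictly increases $v$, so it has no nonzero eigenvalue. Thus $h-\xi^\vee$ commutes with $\cH$ and is homogeneous of degree $0$. Hence it is zero.
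\end{proof}

We call an automorphism of $\hat\cL$ \textbf{elementary} if it is a finite product of maps $\exp\ad y$ with $y\in\cM$ and $\ad y$ nilpotent. Such an automorphism is a homeomorphism, preserves $\cM$ and $\hat\cK$, and induces the identity on $\hat Z$ and on $\hat\cL/\hat\cK$.

\begin{proposition}\label{tori}
Let $\fc$ be a subspace of finite codimension in $\ft$, and let $h_1,\dots,h_r\in\cM$ be commuting split elements of $\hat\cL$ which centralize $\fc$. There is an elementary automorphism which fixes $\fc$ pointwise and maps every $h_i$ into $\ft+\hat Z$.
\end{proposition}
\begin{proof}
It suffices to treat one element $h$. Indeed, once $h_1\in t+\hat Z$ with $t\in\ft$, the other $h_i$ commute with $t$, and we may replace $\fc$ by $\fc+Ft$.

We use induction on $\dim\ft/\fc$. The centralizer of $\fc$ in $\cM$ is $M=\bigoplus_{\alpha(\fc)=0}\cM_\alpha$, and this sum is finite because $\Delta$ is locally finite. If $[h,M]=0$, then $h$ centralizes $\ft$, and Lemma \ref{aniso}(3) gives $h\in\ft+\hat Z$. Assume that $[h,M]\ne0$.

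Order the additive group of $F$. After replacing $h$ by $-h$ if necessary, $\ad h$ has an eigenvalue $a>0$ on $M$ such that all its eigenvalues on $M$ are at least $-a$. Let $\fp$ and $\fp^+$ be the sums of the eigenspaces in $M$ with eigenvalues $\ge0$ and $>0$. Take $0\ne x\in M$ with $[h,x]=ax$. Then $x\notin\hat Z$, $\ad x$ is nilpotent, and
\begin{equation}\label{inp}
[x,M]\subset\fp .
\end{equation}
Write $x=\sum x^\beta$ with $x^\beta\in\cM_\beta$, and let $\alpha$ be least with $x^\alpha\notin\hat Z$. Then $\ad x^\alpha$ is nilpotent on $\hat\cK$, so $\alpha\ne0$ by Lemma \ref{aniso}(1). Lemma \ref{division} gives $y\in\cM_{-\alpha}$ such that $t=[x^\alpha,y]$ lies in $\ft$ and $\alpha(t)=2$. By \eqref{inp},
$$z=[x,y]\in\fp\cap(t+N),\qquad\text{where } N=\bigoplus_{\beta>0,\ \beta(\fc)=0}\cM_\beta .$$

If $n^\beta$ is a component of $z-t$ with $\beta(t)\ne0$, then $\exp\ad(n^\beta/\beta(t))$ removes it and otherwise changes only components of higher degree. After finitely many such steps, applied to both $z$ and $h$, we have $z=t+n\in\fp$ with $n\in N$ and $[t,n]=0$. On $M$, the operator $\ad t$ is now the semisimple part of $\ad z$, so it is a polynomial in $\ad z$ without constant term. Since $\ad z$ maps $Fh+\fp^+$ into $\fp^+$, so does $\ad t$. Consequently the component $h^0$ of $h$ in the kernel of $\ad t$ lies in $h+\fp^+$.

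The same procedure, now with the eigenspaces of $\ad h$, removes the components of $h^0-h$ one after another. Thus $h$ is carried to $h^0$ by an elementary automorphism fixing $\fc$. The element $h^0$ centralizes $\fc+Ft$, and $t\notin\fc$ because $\alpha(\fc)=0$. The induction hypothesis completes the proof.
\end{proof}

\begin{corollary}\label{rank}
Let $\fz\subset\fc\subset\ft$ with $\dim\ft/\fc<\infty$. If $\fu\subset\cK$ is an abelian subalgebra containing $\fc$ whose elements are split in $\cL$, then $\dim\fu/\fc\le\dim\ft/\fc$.
\end{corollary}
\begin{proof}
We may assume that $\dim\fu/\fc$ is finite, and choose $G_0$ so that $\fu\subset\cM$. Proposition \ref{tori} gives a linear map $\fu\to(\ft+\hat Z)/\hat Z=\ft/\fz$ which is the natural map on $\fc$ and has kernel $\fu\cap Z$. Elements of the abelian ideal $Z$ are ad-nilpotent, so $\fu\cap Z=\fz$.
\end{proof}

\section{Conjugacy in finite rank}

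Objects attached to a second Cartan subalgebra $\cH'$ are marked by a prime. Since $\fz\subset\ft\cap\ft'$, the following theorem contains Theorem \ref{mainA}.

\begin{theorem}\label{commens}
Let $\cH$ and $\cH'$ be Cartan subalgebras of $\cL$ such that $\ft\cap\ft'$ has finite codimension in $\ft$. Then $\cH$ and $\cH'$ are conjugate.
\end{theorem}
\begin{proof}
Put $\fc=\ft\cap\ft'$. Corollary \ref{rank}, applied first to $\cH$ and then to $\cH'$, gives $\dim\ft'/\fc=\dim\ft/\fc$. Form a completion relative to $\cH$ with $\ft'\subset\cM$. By Proposition \ref{tori} and the equality of dimensions, there is an elementary automorphism $g$ with
\begin{equation}\label{gt}
g\ft'+\hat Z=\ft+\hat Z .
\end{equation}

Let $h\in\cH'$. By \eqref{gt} we have $[gh,\ft]\subset\hat Z$, so $gh\in\hat\cL_{(0)}$. Moreover $\ad gh$ is locally finite on the dense subspace $g\cK$ of $\hat\cK$. By Lemma \ref{aniso}(2),
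\begin{equation}\label{gh}
\text{all coefficients of $gh$ of negative degree lie in $Z$.}
\end{equation}
Since $gh\equiv h$ modulo $\hat\cK$, we get $h_\delta\in\cK$ for all negative $\delta\in G$. This conclusion does not involve $g$. We may repeat the argument with $-v$ and the opposite order, and obtain it for positive $\delta$ as well. Thus $\cH'\subset\cH+\cK$, and by symmetry
\begin{equation}\label{HK}
\cH'+\cK=\cH+\cK .
\end{equation}

Define $\varphi_0:\cH'\to\cH$ by $\varphi_0(h)=(gh)_0$. Then $\varphi_0(h)\equiv h$ modulo $\cK$. The map $\varphi_0$ is the identity on $\fz$. It induces a bijection $\ft'/\fz\to\ft/\fz$ by \eqref{gt}, and a bijection $\cH'/\ft'\to\cH/\ft$ by \eqref{HK}. So it is bijective. For $\mu\in\cH'^*$ put $\tilde\mu=\mu\circ\varphi_0^{-1}$, and define a linear map $\varphi:\cL\to\cL$ by
$$\varphi(x)=(gx)_{\tilde\mu}\qquad(x\in\cL'_\mu).$$
It extends $\varphi_0$.

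\begin{claim}\label{lead}
For $0\ne x\in\cL'_\mu$ we have $\varphi(x)\ne0$. The coefficients of $gx$ of degree less than $\tilde\mu$ lie in $Z$, and those of degree greater than $\tilde\mu$ lie in $\cK$. If $x\notin Z$, then $\varphi(x)\notin Z$.
\end{claim}

If $x\in Z$, then $gx=x$ and $[\varphi_0(h),x]=[h,x]$ for $h\in\cH'$. Thus $x\in\cL_{\tilde\mu}$, and the claim holds. Otherwise let $\eta$ be the least degree with $(gx)_\eta\notin Z$. Compare the coefficients of degree $\eta$ in $[gh,gx]=\mu(h)gx$ modulo $Z$. By \eqref{gh} we get $\eta(\varphi_0(h))=\mu(h)$, so $\eta=\tilde\mu$. Finally, the class of $x$ in $\cL/\cK$ has weight $\tilde\mu$ for $\cH$, and $gx\equiv x$ modulo $\hat\cK$. Hence all other coefficients lie in $\cK$. This proves the claim.

\smallskip

Let $x\in\cL'_\mu$ and $y\in\cL'_\nu$. The coefficient of degree $\tilde\mu+\tilde\nu$ in $[gx,gy]$ is $[\varphi(x),\varphi(y)]$ plus brackets of a lower coefficient of one factor with a higher coefficient of the other. These brackets lie in $[Z,\cK]=0$. Thus $\varphi$ is a homomorphism of Lie algebras. By Claim \ref{lead} it is injective, and it induces the identity on $\cL/\cK$.

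It remains to show that the image contains $\cK$. Let $0\ne e\in\cL_\xi$ with $\xi\in R^\times$. By density there is $x\in\cL$ such that $gx$ has lowest term $e$. Write $x=\sum x^\mu$ with $x^\mu\in\cL'_\mu$, and among the $\mu$ with $x^\mu\notin Z$ take the one with $\tilde\mu$ least. By Claim \ref{lead}, the lowest coefficient of $gx$ outside $Z$ has degree $\tilde\mu$. Hence $\tilde\mu=\xi$, and $\varphi(x^\mu)$ spans $\cL_\xi$. So $\varphi$ is an automorphism with $\varphi(\cH')=\cH$.
\end{proof}

\section{Separating subspaces}

From now on \textbf{$F$ is algebraically closed}. We call a subspace $A\subset\cH$ \textbf{separating} if no nonzero $F$-linear combination of isotropic roots vanishes on $A$. By (L4), this means that no nonzero element of $\fz$ is orthogonal to $A$. If $\dim\fz<\infty$, then a finite-dimensional separating subspace exists.

Let $A$ be separating. Each weight of $A$ is the restriction of at most one isotropic root, and $[\cL_\delta,\cL_{-\delta}]\subset\fz$ for $\delta\in R^0$. Hence
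\begin{equation}\label{opp}
[x,y]\in\cK\quad\text{if $x$ and $y$ are weight vectors of $A$ of opposite weights.}
\end{equation}
The centralizer of $A$ in $\cL$ is
$$\fg=\cH\oplus\bigoplus_{\xi\in\Phi}\cL_\xi,\qquad\Phi=\{\xi\in R^\times\mid\xi(A)=0\}.$$
The $\QQ$-span of $\Phi$ meets the radical of $V$ trivially. So $\Phi$ is a locally finite root system, which projects injectively into $\Delta$. The root spaces of a finite full subsystem of $\Phi$ generate a finite-dimensional semisimple subalgebra $\ff$, and $\cH+\ff=C_\cH(\ff)\oplus\ff$. The directed union of these subalgebras is $\fs=[\fg,\fg]$. It is a direct sum of locally finite split simple ideals, and
\begin{equation}\label{recover}
\cH=C_\fg(\cH\cap\fs).
\end{equation}

By (A3), $\cL$ is a sum of finite-dimensional $\ff$-modules. So exponentials of nilpotent elements of $\ff$ act on $\cL$ by automorphisms which preserve $\cB$ and fix $A$. We call products of such automorphisms \textbf{inner}. Every $y\in\fg$ has a Jordan decomposition $y=y_s+y_n$, where $y_n$ is a nilpotent element of some $\ff$ and an inner automorphism maps $y_s$ into $\cH$. Both parts commute with the centralizer of $y$ in $\cL$. In particular, semisimple elements of $\fg\cap\cK$ are conjugate to elements of $\ft$, and so are split.

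\begin{lemma}\label{recognize}
Let $\cH'$ be an ad-diagonalizable self-centralizing subalgebra of $\cL$ which contains a separating subspace $A$ of $\cH$. If $\cH'\cap\cK\ne\fz$, then $(\cL,\cH',\cB)$ is a tame LEALA.
\end{lemma}
\begin{proof}
Axioms (A1) and (A2) hold, so (L1) applies to $\cH'$. Put $\ft'=\cH'\cap\cK$. Its elements are split, and \eqref{opp} shows that $t_\mu\in\ft'$ for every root $\mu$ of $\cH'$. If $\mu(\ft')=0$, then $\mu$ is therefore orthogonal to all roots.

Let $\mu(\ft')\ne0$; such roots exist since $\ft'\ne\fz$. Then $\cL'_\mu\subset\cK$, and its elements are ad-nilpotent. Choose $x\in\cL'_\mu$ and $y\in\cL'_{-\mu}$ with $[x,y]=t_\mu$. If $\mu(t_\mu)=0$, then $t_\mu$ commutes with $x$ and $y$. Taking the commutator of $(\ad x)^n=0$ with $\ad y$ a total of $n$ times then gives $(\ad t_\mu)^n=0$. Hence $t_\mu\in\fz$ and $\mu(\ft')=\cB(t_\mu,\ft')=0$, a contradiction. So the anisotropic roots are exactly those which are nonzero on $\ft'$, and (A3) holds.

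Suppose that they form two nonempty orthogonal sets $R_1$ and $R_2$. The sum of a root in $R_1$ and a root in $R_2$ is orthogonal to neither of them, so it is not a root. A root obtained by adding an isotropic root to an element of $R_i$ lies in $R_i$. Therefore the root spaces of $R_1$ and of $R_2$ generate two commuting nonabelian ideals. This contradicts Lemma \ref{core}, so (A4) holds. The core for $\cH'$ is a nonabelian ideal contained in $\cK$. It thus equals $\cK$, which gives tameness.
\end{proof}

\begin{proposition}\label{reduce}
Let $A\subset\cH$ be separating and finite-dimensional. Every Cartan subalgebra $\cH'$ of $\cL$ is conjugate to a Cartan subalgebra which contains $A$ as a separating subspace.
\end{proposition}
\begin{proof}
Since $A$ lies in a finite sum of root spaces of $\cH'$, its centralizer $\fc$ in $\ft'$ has finite codimension in $\ft'$. Also $\fz\subset\fc\subset\fg\cap\cK$. Consider the abelian subalgebras of $\fg\cap\cK$ which contain $\fc$ and consist of semisimple elements. By Corollary \ref{rank} for $\cH'$, there is a maximal one $\fu$, and $\dim\fu/\fc<\infty$. Hence $A+\fu$ is ad-diagonalizable. We have $\fu\ne\fz$, since otherwise $\ft$ would be a larger such subalgebra. Put
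$$\cH''=C_\cL(A+\fu)=C_\fg(\fu).$$
It contains the semisimple and nilpotent parts of its elements.

Let $n\in\cH''$ be such a nilpotent part. By the Jacobson--Morozov theorem there is $h\in\fg\cap\cK$ with $[h,n]=n$. We may replace $h$ by its component of weight zero for $\fu$, and then by its semisimple part. Now $h\in\fu$ by maximality, so $n=0$. Thus all elements of $\cH''$ are ad-diagonalizable. It follows that $\cH''$ is abelian and self-centralizing, and that $\cH''\cap\cK=\fu$.

We next show that an element $z\in\fu$ orthogonal to $A+\fu$ is zero. Apply an inner automorphism, to $\fu$ as well as to $z$, so that $z\in\ft$. Write $z=z_0+\sum c_kh_k$, with $z_0\in\fz$, $h_k\in\fh_\QQ$, and the $c_k\in F$ linearly independent over $\QQ$. A root which vanishes on $z$ vanishes on each $h_k$. So $h_k$ centralizes $\fu$, and hence lies in $\fu$. From $0=\cB(z,h_l)=\sum_kc_k\cB(h_k,h_l)$ we get $\cB(h_l,h_l)=0$, and thus $h_l=0$. Therefore $z\in\fz$, and $z=0$ because $A$ is separating.

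Now let $h\in\cH''$ have an eigenvalue $a$ on the weight space of $A+\fu$ of weight $\mu$. Take an eigenvector $x$, and a vector $y$ of opposite weight and eigenvalue with $\cB(x,y)=1$. By \eqref{opp}, $t=[x,y]$ lies in $\cH''\cap\cK=\fu$. Invariance gives $\cB(t,\cdot)=\mu$ on $A+\fu$ and $\cB(t,h)=a$. By the previous paragraph, $\mu$ determines $t$, and hence $a$. Thus $\cH''$ acts by scalars on each weight space of $A+\fu$, and it is ad-diagonalizable.

By Lemma \ref{recognize}, $(\cL,\cH'',\cB)$ is a tame LEALA, and $A$ is separating for it. Since $\fc\subset\ft'\cap\fu$, Theorem \ref{commens} shows that $\cH'$ and $\cH''$ are conjugate.
\end{proof}

\section{Chains and shifts}

We begin with the easier half of Theorem \ref{mainB}.

\begin{lemma}\label{shift}
For any system of chains, $\cH$ is the orthogonal direct sum of $\cH_0$ and $\aev$, and $\cH_0$ is separating. If $\cH^\sharp$ is self-centralizing, then it is a Cartan subalgebra. In that case the renumbering $k\mapsto k+1$ gives a system of chains for $\cH^\sharp$, with the same $\cH_0$.
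\end{lemma}
\begin{proof}
We may assume that the system is nonempty. On each chain, $\cB$ is a nonzero multiple of the trace form. Different chains are orthogonal, since they are perfect and commute. So the even links are anisotropic and pairwise orthogonal. We have $a_k=-[a_{k+1},[a_{k+1},a_k]]$, so an element commuting with $a_{k+1}$ is orthogonal to $a_k$. By (C2), each $h\in\cH$ is orthogonal to almost all links. Hence $\cH$ is the direct sum of $\aev$ and its orthogonal complement in $\cH$.

The even links of a chain span a maximal abelian subalgebra of it. So $t_\xi\in\aev$ for the roots $\xi$ in (C1), and the orthogonal complement centralizes all chains. Since the chains have no center, this complement is $\cH_0$. It is separating because isotropic roots vanish on $\aev\subset\ft$.

The odd links commute, and each is conjugate to an even link. Together with (C2), this shows that $\cH^\sharp$ is ad-diagonalizable. Lemma \ref{recognize} applies with $A=\cH_0$. The last assertion is clear.
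\end{proof}

Let $A\subset\cH$ be separating, and let $\fk$ be an infinite-dimensional simple ideal of $\fs$. By \cite{NS}, $\fk$ is isomorphic to one of the finitary algebras $\mathrm{sl}_I(F)$, $\mathrm{sp}_{2I}(F)$, $\mathrm o_{2I}(F)$ or $\mathrm o_{2I+1}(F)$. In the last three cases let $W$ be the natural module with its form. In the first case let $W=U\oplus U_*$ be the sum of the spaces of finite columns and finite rows, with the symmetric form which pairs these two isotropic subspaces. If $W=Y\oplus Y^\perp$, we write $\fk(Y)$ for the subalgebra of elements of $\fk$ vanishing on $Y^\perp$.

A \textbf{frame} of a nondegenerate subspace is a decomposition of it into a direct sum of lines, each of which is nonorthogonal to exactly one of them, its \textbf{partner}. In the first case we require each line to lie in $U$ or $U_*$. A line which is its own partner is \textbf{single}. This can happen only in the orthogonal cases. A frame is \textbf{standard} if it has at most one single line. For a frame $\cF$, an \textbf{$\cF$-subspace} is the sum of a subset of $\cF$ closed under taking partners.

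\begin{lemma}\label{frame}
Let $\cH'$ be any Cartan subalgebra containing $A$ as a separating subspace. Then $\cH'\cap\fk$ is the stabilizer in $\fk$ of all lines of a standard frame of $W$.
\end{lemma}
\begin{proof}
The subalgebra $\fh=\cH'\cap\fk$ is ad-diagonalizable and self-centralizing in $\fk$. Each of its elements is semisimple in a finite-dimensional semisimple subalgebra of $\fk$, and so acts semisimply on $W$. The spaces $xW$, for weight vectors $x\in\fk$, are finite-dimensional and $\fh$-stable, and they span $W$. Thus $W$ is the sum of its weight spaces $W_\mu$, and $W_\mu$ is paired nondegenerately with $W_{-\mu}$.

In the symplectic and orthogonal cases, the centralizer of $\fh$ contains $W_\mu\otimes W_{-\mu}$ for $\mu\ne0$. It is abelian, so $\dim W_\mu\le1$. It also contains $\fk(W_0)$, while $\fh$ kills $W_0$. So $\fk(W_0)=0$ and $\dim W_0\le1$. In the special linear case, the same argument shows that the weight spaces of $U$ and $U_*$ are lines. In each case we get a standard frame. Its stabilizer is abelian and contains $\fh$, so it equals $\fh$.
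\end{proof}

\begin{lemma}\label{components}
Let $\cF$ be the frame of $\cH$, and let $Y$ be an infinite-dimensional $\cF$-subspace. Let $X\subset\cL$ be a subset which commutes with $\cH\cap\fk(Y)$, and let $\fr$ be the centralizer of $X$ in $\fk(Y)$. Then $Y$ is a direct sum of pairwise nonisomorphic simple $\fr$-modules, called its \textbf{components}. Each component is a sum of lines of $\cF$ and is nonorthogonal to exactly one component. Moreover, $\fr$ consists of all elements of $\fk(Y)$ which preserve every component.
\end{lemma}
\begin{proof}
The algebra $\fr$ is the sum of $\cH\cap\fk(Y)$ and the root spaces of a closed set $\Psi$ of roots of $\fk(Y)$. Let $\xi\in\Psi$. Every $x\in X$ is killed by $\cL_\xi$ and by $\xi^\vee$, and hence by $\cL_{-\xi}$. So $\Psi=-\Psi$.

Up to sign changes of coordinates, a closed symmetric subset of a classical root system is a union of standard subsystems on disjoint sets of indices. These have type $\mathrm A$, or type $\mathrm C$ in the symplectic case, or type $\mathrm B$ or $\mathrm D$ in the orthogonal cases, with at most one of type $\mathrm B$. A subsystem of type $\mathrm A$ gives two dual components, and each other subsystem gives one self-dual component. Every remaining line is a component by itself. The components are nonisomorphic because distinct lines have distinct weights. The description of $\fr$ follows.
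\end{proof}

If a family of automorphisms of $\cL$ commutes, and each element of $\cL$ is fixed by almost all members, then the product of the family is a well-defined automorphism. We call such a family \textbf{locally finite}.

\begin{proof}[Proof of Theorem \ref{mainB}]
By Lemma \ref{shift}, it remains to show that a Cartan subalgebra $\cH'$ is conjugate to a shift of $\cH$. In doing so we may replace $\cH$ and $\cH'$ by conjugates independently. By Proposition \ref{reduce}, we may assume that they contain a common separating subspace $A$. Let $\fg$ and $\fs$ be as in Section 5.

\smallskip
\emph{Step 1: finite-dimensional ideals.}
Let $\fk$ be a finite-dimensional simple ideal of $\fs$, and let $X$ be the centralizer of $(\cH\cap\fk)+(\cH'\cap\fk)$ in $\cL$. As in Lemma \ref{components}, the centralizer of $X$ in $\fk$ belongs to a closed symmetric set of roots. It is therefore reductive, with Cartan subalgebras $\cH\cap\fk$ and $\cH'\cap\fk$. These are conjugate by an inner automorphism coming from $\fk$ and fixing $X$. By \eqref{bessel}, these automorphisms form a locally finite family as $\fk$ varies. So we may assume that $\cH$ and $\cH'$ agree on all finite-dimensional simple ideals.

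\smallskip
\emph{Step 2: a filtration.}
Let $\fk$ be an infinite-dimensional simple ideal, and let $\cF$ and $\cF'$ be the frames of $W$ given by $\cH$ and $\cH'$. Form a graph on $\cF\sqcup\cF'$ by joining any two nonorthogonal lines. Each vertex has finitely many neighbors, so the connected components are countable. Group them into countably infinite sets. This writes $W$ as an orthogonal direct sum of subspaces $Y$ of countably infinite dimension, each of which is both an $\cF$-subspace and an $\cF'$-subspace.

Write $(\cF_n,\cH_n)=(\cF,\cH)$ for even $n$, and $(\cF_n,\cH_n)=(\cF',\cH')$ for odd $n$. For each $Y$ choose
$$Y=Y_1=Y_2\supset Y_3\supset Y_4\supset\cdots$$
with the following properties: $Y_n$ is an $\cF_n$-subspace of finite codimension in $Y$, it contains no single line of $\cF_n$ if $n\ge3$, and every vector of $Y$ is orthogonal to some $Y_n$. This is possible because the finite-dimensional space $Y\cap Y_n^\perp$ lies in a finite sum of lines of $\cF_{n+1}$. Then $Y$ is the orthogonal direct sum of the finite-dimensional spaces
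$$M_n=Y_n\cap Y_{n+1}^\perp\qquad(n\ge1),$$
where $M_1=0$. Put
$$\fh_n=\cH_n\cap\fk(Y_n),\qquad X_n=C_\cL(\fh_n+\fh_{n+1}),\qquad \fr_n=C_{\fk(Y_n)}(X_n).$$
Since $\fh_{n+2}\subset\fh_n$, we have $\fr_{n+1}\subset\fr_n$. Also $\fh_n+\fh_{n+1}\subset\fr_n$. As $Y$ runs over all summands for all $\fk$,
\begin{equation}\label{control}
\text{each $x\in\cL$ commutes with $\fr_n$ for almost all pairs $(Y,n)$.}
\end{equation}
Indeed, suppose that a root $\eta$ of $\cH$ is nonzero on $\fh_n$ for infinitely many pairs with $n$ even. For each such pair, $\eta$ is nonorthogonal to a root of $\fk(Y_n)$. Roots belonging to different $Y$ are orthogonal, and a given root of $\fk(Y)$ is orthogonal to all roots of $\fk(Y_n)$ for large $n$. We can thus choose infinitely many of these roots to be pairwise orthogonal, contrary to \eqref{bessel}. The same holds for $\cH'$ and odd $n$. So $x\in X_n$ for almost all pairs, which proves \eqref{control}.

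\smallskip
\emph{Step 3: an intermediate frame.}
Lemma \ref{components} decomposes $Y_n$ into components for $\fr_n$. For $n\ge2$, the space $M_n$ is the zero weight space of $\fh_{n+1}$ in $Y_n$, and $Y_{n+1}$ is the sum of the other weight spaces. Hence $M_n$ and $Y_{n+1}$ are the sums of their intersections with the components of $Y_n$. For $n=1$ this is trivial. The intersections with $Y_{n+1}$ are $\fr_{n+1}$-submodules, so each component of $Y_{n+1}$ lies in a component of $Y_n$.

Choose a frame of each $M_n$ whose lines lie in components of $Y_n$. To do so, take dual bases in dual pairs of components, and a symplectic or an orthogonal basis in each self-dual component. The union of these frames is a frame $\cG$ of $W$, which may have many single lines. A matching $m$ is a set of disjoint pairs of single lines of $\cG$. Let $\cG(m)$ be the frame obtained by replacing each pair in $m$ by the two isotropic lines in the plane that it spans.

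Consider the $\cF_n$-subspace
$$N_n=M_n\oplus M_{n+1}=Y_n\cap Y_{n+2}^\perp .$$
For every component $C$ of $Y_n$, the space $N_n\cap C$ is a sum of lines of $\cF_n$, and also a sum of lines of $\cG$. Pair off the single lines of $\cG$ in $N_n\cap C$, leaving at most one. Let $m$ consist of all pairs so chosen for even $n$, and $m'$ of those for odd $n$.

In finite dimension, $\mathrm{SL}$ is transitive on decompositions into lines, and $\mathrm{Sp}$ and $\mathrm{SO}$ are transitive on standard frames. These groups are generated by exponentials of nilpotent elements, except for $\mathrm{SO}_2$, where there is only one standard frame. By the description of $\fr_n$ in Lemma \ref{components}, there is a product $g_n$ of exponentials of nilpotent elements of $\fr_n\cap\fk(N_n)$ which carries the lines of $\cF_n$ in $N_n$ to those of $\cG(m)$ if $n$ is even, and to those of $\cG(m')$ if $n$ is odd.

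The spaces $N_n$ with $n$ even are pairwise orthogonal and have sum $Y$. By \eqref{control}, the corresponding automorphisms $g_n$ of $\cL$, for all $Y$ and $\fk$, form a locally finite family. Its product fixes $A$ and acts on $\fk$ as conjugation by an isometry taking $\cF$ to $\cG(m)$. The same holds for odd $n$. We may therefore assume, for every $\fk$, that
$$\cF=\cG(m),\qquad\cF'=\cG(m').$$

\smallskip
\emph{Step 4: the chains.}
Consider the graph whose vertices are the single lines of the frames $\cG$ and whose edges are given by $m\sqcup m'$. An edge $\{\ell,\ell'\}$ determines a one-dimensional algebra $\fk(\ell+\ell')$, which lies in the $\fr_n$ for which the edge was chosen. Each pair $(Y,n)$ contributes finitely many edges. By \eqref{control}, each $x\in\cL$ commutes with almost all these edge algebras.

For a connected component $P$ of the graph, let $W_P$ be the sum of its lines. It is both an $\cF$-subspace and an $\cF'$-subspace, and $\fk(W_P)$ is generated by the edge algebras of $P$. If $P$ is finite, the two standard frames of $W_P$ are related by an inner automorphism coming from $\fk(W_P)$. These automorphisms again form a locally finite family. Applying its product to $\cH'$, we may assume that $\cF$ and $\cF'$ agree outside the spaces $W_P$ with $P$ infinite.

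An infinite component is a path whose edges belong alternately to $m$ and $m'$. Number its vertices by an interval $J$ so that the edges in $m$ are the pairs $\{k,k+1\}$ with $k$ even. A choice of unit vectors on its lines identifies $\fk(W_P)$ with $\fo(J)$. These algebras form a system of chains for $\cH$, and after renumbering also one for $\cH'$. Since the frames agree elsewhere, there is a subspace $\mathfrak d$ with
$$\cH\cap\fs=\mathfrak d\oplus\aev,\qquad\cH'\cap\fs=\mathfrak d\oplus\aod .$$
By \eqref{recover}, the centralizers of the chains in $\cH$ and in $\cH'$ both equal the centralizer in $\fg$ of $\mathfrak d$ and the chains. Lemma \ref{shift} now gives $\cH'=\cH^\sharp$.
\end{proof}

\section{The conjugacy criterion}

Suppose that a nonempty system of chains is given. The roots of a chain contain a system of type $\mathrm D_\NN$, which projects injectively into $\Delta$. By the classification of locally finite root systems \cite{LN}, $\Delta$ has type $\mathrm B_I$, $\mathrm C_I$, $\mathrm D_I$ or $\mathrm{BC}_I$. That is, it consists of the $\pm\epsilon_i\pm\epsilon_j$ $(i\ne j\in I)$, possibly together with the $\pm\epsilon_i$ and the $\pm2\epsilon_i$. The image of $\mathrm D_\NN$ is the standard subsystem on a subset of $I$, which we call the set of \textbf{indices} of the chain.

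A \textbf{coordinate element} is an element $h_i\in\ft$ with $\epsilon_j(h_i)=\delta_{ij}$. It is unique modulo $\fz$. Put $b_k=\sqrt{-1}\,a_k$. The coroots of $\mathrm D_\NN$ are the $\pm b_k\pm b_l$ with $k\ne l$ even. So, after changing signs of the $\epsilon_i$, the even $b_k$ are coordinate elements for the indices of the chains. The other coordinate elements, together with $\fz$, span $\cH_0\cap\cK$. Using signed permutation matrices of determinant $1$, we also obtain the following.

\begin{lemma}\label{move}
Take a finite list of distinct even links and a list of as many distinct odd links, with corresponding entries in the same chain. Some automorphism of $\cL$ fixes $\cH_0$ pointwise and maps the first list to the second. \qed
\end{lemma}

For $\Delta$ of the above types, put $\Gamma=S_{\epsilon_i+\epsilon_j}$ and $S=S_{\epsilon_i}$, with $S=\emptyset$ if $\epsilon_i\notin\Delta$. By (L3), $\Gamma$ is a group, $S+\Gamma=S$ and $2S\subset\Gamma$. The number
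$$n(\cH)=|S/\Gamma|$$
counts the roots over $\epsilon_i$ modulo differences of roots over $\epsilon_i+\epsilon_j$. It is thus an invariant of the root system. It is at most $|\Gamma/2\Gamma|$, which is finite if the null dimension is finite.

\begin{proof}[Proof of Theorem \ref{mainC}]
By (L4) the center is finite-dimensional, so (3) implies (1) by Theorem \ref{mainB}. Clearly (1) implies (2). Suppose that there is a chain $\fo$. We construct a Cartan subalgebra with a different value of $n$.

We use the system consisting of $\fo$ alone. After shortening $\fo$, we may assume that $J$ has a least element and that this element is even. Then $\fo$ has type $\mathrm D_\NN$. Apply Section 5 with $A=\cH_0$. The centralizer of $\cH_0$ is $\cH_0\oplus\fs$, and the image of $\Phi$ in $\Delta$ involves only indices of $\fo$. It does not contain $2\epsilon_i$, because the root spaces of $\fo$ over $\epsilon_i+\epsilon_j$ and $\epsilon_i-\epsilon_j$ commute.

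So either $\fs=\fo$, or $\fs$ has type $\mathrm B_\NN$ and $\fo$ is generated by its long root spaces. In the second case the natural module of $\fs$ is the orthogonal sum of that of $\fo$ and a line. Placing this line at the beginning of the chain makes $\fs$ a chain with one more odd link and the same $\cH_0$. Thus we may assume that
\begin{equation}\label{full}
C_\cL(\cH_0)=\cH_0\oplus\fo,\quad\text{and $J$ has a least element.}
\end{equation}
Then $\cH^\sharp$ is self-centralizing, so it is a Cartan subalgebra by Lemma \ref{shift}. The algebra $\fo$ has type $\mathrm B$ for one of $\cH$ and $\cH^\sharp$, and type $\mathrm D$ for the other.

For $r=0,1$, let $\Omega_r$ be the set of weights of $\cH_0$ on the space
$$\{x\in\cL\mid[\cH_0\cap\cK,x]=0,\ [b_k,x]=x,\ [b_{k+2},x]=rx\}.$$
By Lemma \ref{move}, $\Omega_r$ does not depend on $k$. Take $k$ even, with $b_k=h_i$ and $b_{k+2}=h_j$. Then $\Omega_1$ consists of the restrictions of the roots over $\epsilon_i+\epsilon_j$. The set $\Omega_0$ consists of the restrictions of the roots over $\epsilon_i$ and over $\epsilon_i\pm\epsilon_l$, for the indices $l\ne i,j$ of $\fo$.

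Restriction to $\cH_0$ is injective on $G$, and the roots of $\fo$ restrict to zero. Hence $\Omega_1$ is identified with $\Gamma$, and $\Omega_0$ is the union of $\Gamma$ and the $n(\cH)$ cosets coming from the roots over $\epsilon_i$. By \eqref{full}, $\Gamma$ is one of these cosets exactly when $\fo$ has type $\mathrm B$. Therefore
$$n(\cH)=\begin{cases}|\Omega_0/\Omega_1|&\text{if $\fo$ has type $\mathrm B$ for $\cH$},\\ |\Omega_0/\Omega_1|-1&\text{if $\fo$ has type $\mathrm D$ for $\cH$}.\end{cases}$$
Taking $k$ odd gives the same formula for $\cH^\sharp$. So $n(\cH^\sharp)=n(\cH)\pm1$, and (2) fails.
\end{proof}

\section{Isomorphisms of LALAs}

We use the seven types of LALAs of infinite rank, and the maximal LALA of each type, as constructed in \cite[\S6]{MY2}.

\begin{corollary}\label{cases}
All Cartan subalgebras are conjugate in each of the following algebras:
\begin{itemize}
\item[(1)] a tame LEALA with finite-dimensional center and $\Delta$ of type $\mathrm A_I$;
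\item[(2)] a LALA of type $\mathrm C_I^{(1)}$;
\item[(3)] a maximal LALA.
\end{itemize}
In particular, maximal LALAs of different types are not isomorphic.
\end{corollary}
\begin{proof}
By Theorem \ref{mainB} it suffices to exclude chains. Type $\mathrm A_I$ was excluded in Section 7. In type $\mathrm C_I^{(1)}$, root spaces over $\epsilon_i+\epsilon_j$ and $\epsilon_i-\epsilon_j$ never commute, whereas those of a chain do. In a maximal LALA not of type $\mathrm A_I^{(1)}$, some diagonal matrix $h\in\cH$ acts by $2$ on every $\cL_{(\epsilon_i+\epsilon_j)}$. If there were a chain, then $h\in\cH_0+\aev$ would kill the root space of the chain over $\epsilon_i+\epsilon_j$ for all its indices $i,j$ outside a finite set.
\end{proof}

We turn to the \textbf{minimal} LALAs of infinite rank, that is, those of the form $\cL=\cK\oplus Fd$ with $d\in\cH$. Every isomorphism between root systems of LALAs is induced by an isomorphism of their cores \cite[\S3]{N}, \cite[\S3]{MY2}. So two minimal pairs $(\cL,\cH)$ and $(\cL',\cH')$ are isomorphic exactly when some isomorphism of root systems carries the function $\xi\mapsto\xi(d)$ to the function given by an element of $F^\times d'+\ft'$.

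In type $\mathrm A_I^{(1)}$ the anisotropic roots are $\epsilon_i-\epsilon_j+\ZZ\gamma$. In the other types we may translate the $\epsilon_i$ by a multiple of the isotropic direction and write the anisotropic roots as
\begin{equation}\label{roots}
\pm\epsilon_i\pm\epsilon_j+\ZZ\gamma,\qquad\pm2\epsilon_i+E\gamma,\qquad\pm\epsilon_i+(\Sigma+\ZZ)\gamma .
\end{equation}
Here $\Sigma\subset\{0,\frac12\}=\frac12\ZZ/\ZZ$, and the possibilities are as follows.
$$\begin{array}{c|c|l}
E&\Sigma&\text{type}\\ \hline
\emptyset&\text{arbitrary}&\mathrm D_I^{(1)},\ \mathrm B_I^{(1)},\ \mathrm B_I^{(2)}\text{ for }|\Sigma|=0,1,2\\
\ZZ&\emptyset&\mathrm C_I^{(1)}\\
1+2\ZZ&\emptyset\text{ or }\{0\}&\mathrm C_I^{(2)},\ \mathrm{BC}_I^{(2)}\text{ for }|\Sigma|=0,1
\end{array}$$
Normalize $d$ by $\gamma(d)=1$, and put $p_i=\epsilon_i(d)$. In type $\mathrm A$ the family $p$ is defined up to an additive constant. Every $p\in F^I$ occurs. We denote the algebra by $\cL(p)$ in type $\mathrm A$, and by $\cL(E,\Sigma,p)$ otherwise.

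\begin{theorem}\label{minimal}
Let $p\in F^I$ and $p'\in F^{I'}$, where $I$ and $I'$ are infinite.
\begin{itemize}
\item[(1)] $\cL(p)\cong\cL(p')$ if and only if there are a bijection $\pi:I\to I'$, a sign $\varepsilon$, a scalar $c\in F$, and a finitely supported family $(u_i)$ with sum $0$, such that
$$p'_{\pi(i)}\equiv\varepsilon p_i+c+u_i\pmod\ZZ\quad\text{for all }i.$$
No $\cL(p)$ is isomorphic to an algebra $\cL(E,\Sigma,p')$.
\item[(2)] $\cL(E,\Sigma,p)\cong\cL(E',\Sigma',p')$ if and only if $E=E'$ and there are a bijection $\pi:I\to I'$, signs $\varepsilon_i$, and $s\in\{0,\frac12\}$, with $s=0$ if $E=1+2\ZZ$, such that:
\begin{itemize}
\item[(a)] $p'_{\pi(i)}\equiv\varepsilon_ip_i+s\pmod\ZZ$ for almost all $i$;
\item[(b)] each element of the symmetric difference of $\Sigma'$ and $\Sigma+s$ is congruent to $p'_j$ modulo $\ZZ$ for infinitely many $j$.
\end{itemize}
\end{itemize}
\end{theorem}
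\begin{proof}
(1) By Corollary \ref{cases}, an isomorphism defined on $\cL(p)$ can be assumed to respect the Cartan subalgebras. The isomorphisms of root systems are given by $\gamma\mapsto\pm\gamma$ and
$$\epsilon_i-\epsilon_j\mapsto\pm(\epsilon_{\pi(i)}-\epsilon_{\pi(j)})+(n_i-n_j)\gamma,$$
where $n_i\in\ZZ$ and the sign is independent of $i$ and $j$. The elements of $\ft$ give the finitely supported families with sum $0$. This proves (1).

(2) An isomorphism between two systems \eqref{roots} sends $\gamma$ to $\pm\gamma$ and $\epsilon_i$ to $\pm\epsilon_{\pi(i)}+s_i\gamma$, where all $s_i$ are congruent modulo $\ZZ$ to one $s\in\{0,\frac12\}$. It exists exactly when $E'=E+2s$ and $\Sigma'=\Sigma+s$. So the criterion for an isomorphism of pairs is the stated one, with (b) replaced by $\Sigma'=\Sigma+s$. By Theorem \ref{mainB}, it remains to find the effect of a shift.

Take a nonempty system of chains for which $\cH^\sharp$ is a Cartan subalgebra. After changing finitely many $p_i$, we have $d\in\cH_0$. The roots of a chain then vanish on $d$. So all $p_i$ for its indices are congruent to one element of $\{0,\frac12\}$, which we call the level of the chain.

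The odd $b_k$ are coordinate elements for $\cH^\sharp$, up to sign. So are the $h_i\in\cH_0$, since they have integer eigenvalues and the same length as the $b_k$. Together with $\fz$, these elements span $\cH^\sharp\cap\cK$. Index them by $I$, using a bijection between the even and the odd links of each chain. The spaces $\cL_{(\pm\epsilon_i\pm\epsilon_j)}$ and $\cL_{(\pm2\epsilon_i)}$ are joint eigenspaces of at most two coordinate elements. By Lemma \ref{move}, $d$ has the same eigenvalues on them for $\cH$ and for $\cH^\sharp$. Thus $\cH^\sharp$ has data $(E,\Sigma^\sharp,p)$ for some $\Sigma^\sharp$.

Suppose that $\sigma\in\{0,\frac12\}$ is not the level of a chain, and let $h_i=b_k$ belong to a chain. Then $\sigma\in\Sigma$ if and only if $p_i+\sigma$ is an eigenvalue of $d$ on
$$\{x\in\cL\mid[\cH_0\cap\cK,x]=0,\ [b_k,x]=x\}.$$
By Lemma \ref{move} again, this holds if and only if $\sigma\in\Sigma^\sharp$. So $\Sigma$ and $\Sigma^\sharp$ differ only at levels of chains, and the conditions in (2) are necessary.

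Conversely, let $\sigma\in\{0,\frac12\}$ with $2\sigma\notin E$, and suppose that $p_i\equiv\sigma$ on a countably infinite set of indices. The anisotropic roots which involve only these indices and vanish on $d$ form a system of type $\mathrm B_\NN$ if $\sigma\in\Sigma$, and of type $\mathrm D_\NN$ otherwise. Their root spaces generate an algebra $\fo(J)$ satisfying (C1), where $J$ has a least element. It satisfies (C2), because $d$ commutes with all links and each anisotropic root space commutes with almost all of them. It also satisfies \eqref{full}. Its shift exchanges the types $\mathrm B$ and $\mathrm D$ of the chain, so it changes $\Sigma$ exactly at $\sigma$. Every element $\sigma$ in (b) has $2\sigma\notin E$ by the table. Hence at most two such shifts reduce (b) to $\Sigma'=\Sigma+s$.
\end{proof}

For instance, $\cL(p)$ is isomorphic to the standard algebra $\cL(0)$ exactly when $p$ is the sum of an integral family, a constant family, and a finitely supported family with sum $0$. This includes the two examples in \cite[\S9]{MY2}.

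\begin{remark}
The standard minimal LALAs, where $d$ is a multiple of the degree derivation, have $p_i\equiv\frac12$ in type $\mathrm C_I^{(2)}$ and $p=0$ otherwise, with $\Sigma=\{0\}$ in type $\mathrm B_I^{(1)}$. By Theorem \ref{minimal}, the only isomorphic pair among the seven is $\mathrm B_I^{(1)}$, $\mathrm D_I^{(1)}$. So there are six classes, rather than the four stated in \cite[Thm.~6.6]{N}. The seven cores do fall into at most four classes, as one sees by letting $p$ take both values $0$ and $\frac12$ infinitely often. However, the additional isomorphisms of cores do not extend to the standard algebras.
\end{remark}

Our last example shows that the root system does not determine the conjugacy class of a Cartan subalgebra.

\begin{example}
Let $q_1,q_2,\dots$ be the square roots $\sqrt2,\sqrt3,\sqrt5,\dots$ of the primes, in a copy of the real algebraic numbers inside $F$. Let $p$ be a diagonal $\NN\times\NN$ matrix whose entries are the $q_r$, each repeated infinitely often. Let $\mathfrak m$ be the space of symmetric trace zero matrices with finitely many nonzero entries, and put
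$$\cL=\big(\fo(\NN)\otimes F[t^{\pm2}]\big)\oplus\big(\mathfrak m\otimes tF[t^{\pm2}]\big)\oplus F(p\otimes t)\oplus Fc\oplus Fd,$$
with the usual affine bracket and $d=t\,\frac{d}{dt}$.

For $r\ge2$, choose a partition $m_r$ of $\NN$ into pairs such that $p$ has the entries $q_1$ and $q_r$ on one pair and is constant on every other pair. Let $\cH^{(r)}$ be spanned by $c$, $d$ and the $e_{kl}-e_{lk}$ with $\{k,l\}\in m_r$. Let $p^{(r)}$ be obtained by averaging $p$ over each pair, so that $p-p^{(r)}\in\mathfrak m$. In a basis of isotropic vectors adapted to $m_r$, the pair $(\cL,\cH^{(r)})$ is one of the LALAs of type $\mathrm C_\NN^{(2)}$ from \cite[\S6]{MY2}, up to a regrading. Apart from $\cH^{(r)}$, its only root space not contained in the core is $D_r\otimes t$. Here $D_r$ is the space of functions on $m_r$ spanned by $p^{(r)}$ and the finitely supported functions with sum $0$.

Suppose that an automorphism maps $\cH^{(r)}$ onto $\cH^{(s)}$. It induces a bijection $\pi:m_r\to m_s$ and a linear isomorphism $\psi:D_r\to D_s$. The element $x\otimes t$ centralizes $\cL_{(\epsilon_i\pm\epsilon_j)}$ exactly when $x_i=x_j$. Hence
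$$\psi(x)_{\pi(i)}-\psi(x)_{\pi(j)}=c_{ij}(x_i-x_j)\qquad(x\in D_r)$$
with $c_{ij}\in F^\times$. Comparing three indices shows that all $c_{ij}$ are equal. So there is an affine bijection $f$ of $F$ such that $f\circ p^{(r)}-p^{(s)}\circ\pi$ is finitely supported with sum $0$.

The map $f$ permutes the $q_k$, which are the values taken infinitely often. As they form an increasing unbounded sequence, $f$ is the identity. But the sum of $p^{(r)}-p^{(s)}\circ\pi$ lies in $\frac12(q_r-q_s)+\sum_k\ZZ q_k$, and the $q_k$ are linearly independent over $\QQ$. Therefore $r=s$. Thus the $\cH^{(r)}$ are pairwise nonconjugate, although their root systems are all isomorphic.
\end{example}

\end{document}
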